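\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\im}{\mathrm{im}\,}

\begin{document}

\title[Negative line bundles via the Gysin sequence]{Floer theory for negative line bundles\\ via the Gysin sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ritter proved that the symplectic cohomology of a negative line bundle $M=\mathrm{Tot}(L\to B)$ is $QH^*(M)$ modulo the generalized kernel of quantum product by $c_1(L)$. We give a short proof in the same generality. It also covers negative vector bundles.

Rotating the fibres presents $SH^*(M)$ as the direct limit of the iterates of one endomorphism of $QH^*(M)$. We do not calculate this endomorphism. We show that it commutes with quantum product by $c_1(L)$ and has the same image, which is enough. The proof uses no Hamiltonian fibrations, no counts of their sections, and no non-monotone homotopies.
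\end{abstract}
\maketitle

\section{Introduction}

\subsection{Quantum cohomology versus symplectic cohomology}
Let $(B,\omega_B)$ be a closed symplectic manifold, and let $L$ be a \emph{negative} complex line bundle over it, so $c_1(L)=-n[\omega_B]$ for some real $n>0$. The total space
$$\boxed{M=\mathrm{Tot}(\pi:L\to B)}$$
has a natural symplectic form $\omega$ with a conical end. We assume throughout that $M$ is \emph{weak$^+$ monotone}: no $A\in\pi_2(M)$ satisfies
$$\omega(A)>0\qquad\textrm{and}\qquad 2-\dim_{\C}M\leq c_1(TM)(A)<0.$$
Quantum cohomology and symplectic cohomology are then algebras over a Novikov ring $\Lambda$, related by a canonical homomorphism $c^*:QH^*(M)\to SH^*(M)$. Our aim is a simple proof of the main theorem of Ritter \cite{R14}.

\begin{theorem}[Ritter]\label{Theorem main}
Let $r:QH^*(M)\to QH^{*+2}(M)$ be quantum product by $e=\pi^*c_1(L)$. Then $r$ is not invertible, and for every $k\geq\dim H^*(B)$ the map $c^*$ induces an isomorphism of $\Lambda$-algebras
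$$\boxed{QH^*(M)/\ker r^k\;\cong\; SH^*(M)}$$
\end{theorem}

In Section \ref{Section vector bundles} the same argument gives Ritter's theorem for negative vector bundles, where $e$ is the top Chern class.

\subsection{How the Chern class arises}
Write $HF^*(a)$ for Floer cohomology at slope $a$, normalized so that slope $1$ is a full turn of the fibres. Rotation gives isomorphisms $\mathcal{S}$ which lower the slope by $1$. So $SH^*(M)$ is the direct limit of the iterates of
$$HF^*(\tfrac12)\xrightarrow{\ \mathcal{S}\ }HF^{*+2}(-\tfrac12)\xrightarrow{\ \varphi\ }HF^{*+2}(\tfrac12),$$
where $\varphi$ is the continuation map. View this composite as an endomorphism $\rho$ of $QH^*(M)\cong HF^*(\frac12)$.

The map $\mathcal{S}$ is hard to calculate, but it is bijective, so it has no effect on the \emph{image} of $\rho$. The map $\varphi$ is topological: it is the natural map
$$j:H^*_c(M;\Lambda)\to H^*(M;\Lambda).$$
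By the Gysin sequence, $\im j$ is the image of ordinary cup product by $e$. Quantum corrections do not change this image, because non-constant holomorphic spheres stay in a compact set. Thus
$$\boxed{\im\rho=\im j=\im r}$$
Finally $\rho$ commutes with $r$, and commuting endomorphisms of a finite dimensional space which have the same image have the same generalized kernel.

\subsection{Comparison with earlier work}
The isomorphism $\mathcal{S}$ is due to Seidel \cite{Seidel}, and its use to reduce $SH^*(M)$ to a single endomorphism is due to Ritter \cite{R14}. We keep that step.

The proof in \cite{R14}, like its generalizations \cite{R16,RZ}, goes on to interpret $\rho$ as a Gromov--Witten invariant. It shows that $\mathcal{S}$ is homotopy invariant and respects the pair-of-pants product. It inverts the Piunikhin--Salamon--Schwarz (PSS) map using a non-monotone homotopy, for which the maximum principle fails. It develops compactness and transversality for sections of a non-compact Hamiltonian fibration over $S^2$, and identifies $\rho$ with a count of such sections by gluing. Lastly it evaluates that count, and finds that $\rho(1)$ is $e$ times a unit of $\Lambda$. We need none of these steps. In exchange we do not obtain the formula for $\rho(1)$, which is not part of Theorem \ref{Theorem main}.

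The description of $\varphi$ by $j$ (Lemma \ref{Lemma factorization}) is known. It is due to Cieliebak--Frauenfelder--Oancea \cite{CFO} for Liouville domains; for the PSS version see Cant--Hedicke--Kilgore \cite{CHK} and Cant \cite{Cant}. These last two papers are the closest to ours in method. In \cite{CHK} the description is combined with positive Hamiltonian loops to prove $SH^*=0$ for atoroidal manifolds. In \cite{Cant} spheres are allowed, and it is noted that every class in $SH^*(M)$ comes from negative slope. What we add is that the image of $\varphi$ already determines $\ker c^*$. The subspace $\im j$ appears in algebraic Gromov--Witten theory as Shoemaker's narrow cohomology \cite{Shoemaker}.

It is also known that the PSS maps are bijective at small slopes \cite{FS,R14,Lanzat}. We reprove this in Lemma \ref{Lemma PSS} without constructing an inverse, by an elementary estimate which makes the chain map triangular. The device of a triangular chain map is borrowed from Abbondandolo--Schwarz \cite{AS}.

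\subsection{Outline of the paper, Conventions}
Section \ref{Section Floer} sets up Floer theory on $M$ and lists the standard constructions that we assume. Section \ref{Section half} treats the slopes $\pm\frac12$. Section \ref{Section proof} finds $\im r$ and proves Theorem \ref{Theorem main}. Section \ref{Section vector bundles} treats vector bundles.

\textbf{Conventions.} As in \cite{R14}, Floer complexes are generated by contractible orbits, $\omega(\cdot,X_H)=dH$, and the input of a Floer solution is at $s=+\infty$. We put $S^1=\R/\Z$. The ground field $\K$ is arbitrary, with the usual orientation signs \cite{R13} if $\mathrm{char}\,\K\neq2$.

\section{Negative line bundles and symplectic cohomology}\label{Section Floer}

\subsection{The symplectic form and the coefficient ring}\label{Subsection setup}
Choose a Hermitian metric on $L$ and a unitary connection $\nabla$ with curvature $\frac{i}{2\pi}\mathcal{F}=-n\omega_B$. Let $\theta$ be the angular form of $\nabla$, with integral $1$ on the fibre circles. Put
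$$\mu(w)=|w|^2,\qquad \omega=n\pi^*\omega_B+d(\mu\theta),\qquad D=\{\mu\leq1\}.$$
The Hamiltonian flow of $\mu$ is the rotation $g_t=e^{2\pi it}$, and the radial coordinate of the conical end is proportional to $1+\mu$. Fix an $\omega_B$-compatible $J_B$, and let $J_\infty=J_B\oplus i$ in the splitting of $TM$ given by $\nabla$. It is $\omega$-compatible and $g_t$-invariant. To define the quantum product, fix a generic $\omega$-compatible $J$ equal to $J_\infty$ on $\{\mu\geq1\}$.

Let $\Gamma=\pi_2(M)/(\ker\omega\cap\ker c_1(TM))$. The degree $d$ part of $\Lambda$ consists of the series $\sum n_\gamma T^\gamma$, with $n_\gamma\in\K$, $\gamma\in\Gamma$ and $2c_1(TM)(\gamma)=d$, which have finitely many terms below each value of $\omega(\gamma)$. A non-zero series has a unique term of least area, so it is invertible. Thus $\Lambda$ is a graded field, and ordinary linear algebra applies to homogeneous maps of graded $\Lambda$-modules. The module $QH^*(M)=H^*(M;\K)\otimes\Lambda$ has rank $\dim H^*(B)$.

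\subsection{The maximum principle}
Consider finite energy solutions $u:\R\times S^1\to M$ of Floer's equation
$$\partial_su+J_{s,t}(\partial_tu-X_{H_{s,t}})=0,$$
for data independent of $s$ near each end. Call the data \emph{monotone} if, for some $R\geq1$,
$$J_{s,t}=J_\infty,\qquad H_{s,t}=h_s(\mu),\qquad \partial_sh_s'\leq0\qquad\textrm{on }\{\mu\geq R\}.$$
We allow the data to be $(0,J)$ near one end. In that case $u$ extends holomorphically over that end, and we call $u$ a \emph{cap}.

\begin{lemma}[Maximum principle]\label{Lemma max}
For monotone data, a solution whose asymptotic orbits lie in $\{\mu\leq R\}$ stays in that set. So does a non-constant $J_{s,t}$-holomorphic sphere. In particular, non-constant $J$-holomorphic spheres lie in $D$.
\end{lemma}
\begin{proof}
Work where $\mu(u)>R$, and put $a=h_s'(\mu(u))$. Floer's equation says that $\bar u=\pi\circ u$ is $J_B$-holomorphic, and that $u$ is a holomorphic section of $\bar u^*L$ for the unitary connection $\nabla-2\pi i\,a\,dt$. For $\ell=\log|u|$, the curvature formula gives
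\begin{equation}\label{Eq curvature}
\Delta\ell=-i\mathcal{F}(\partial_s\bar u,J_B\partial_s\bar u)-2\pi\,\partial_sa.
\end{equation}
The first term on the right is non-negative, and positive where $d\bar u\neq0$. Also $\partial_sa=\partial_sh'_s+2\mu h_s''\,\partial_s\ell$. Hence $\Delta\ell+4\pi\mu h_s''\,\partial_s\ell\geq0$. Near the added point of a cap, $\ell$ is subharmonic by the same formula with $a=0$.

If $\mu(u)$ exceeded $R$, it would attain its maximum, and so be constant by the strong maximum principle. This contradicts the asymptotics. For a sphere, constancy of $\ell$ and \eqref{Eq curvature} force $\bar u$ to be constant. Then $u$ is a holomorphic sphere in a fibre, so it is constant.
\end{proof}

The proof also applies on a pair of pants, with $a\,dt$ replaced by a $1$-form $\eta$ on the domain such that $d\eta\leq0$.

\begin{remark*}
Symplectic cohomology is often defined with almost complex structures of contact type. The contact type lift of $J_B$ is the pull-back of $J_B\oplus i$ by a radial reparametrization of the fibres. Lemma \ref{Lemma max} holds for it, taking $\ell$ to be the logarithm of the new radius, and it can serve as $J_\infty$ in all that follows.
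\end{remark*}

\subsection{Continuation maps, PSS maps and the cap product}\label{Subsection standard}
All data in this paper are monotone. By Lemma \ref{Lemma max}, transversality, compactness and gluing therefore work as on a closed weak$^+$ monotone manifold \cite{HS,FHS,PSS,Seidel}, \cite[Ch.~12]{MS}. We assume the following standard constructions. For accounts of Floer theory on convex manifolds see \cite{R10,R13,Lanzat}.

\begin{enumerate}
\item \emph{Continuation.} For $a\in\R\setminus\Z$, let $HF^*(a)$ be the Floer cohomology of generic data with $H=a\mu+\textrm{constant}$ at infinity. Monotone homotopies define maps $\varphi:HF^*(a)\to HF^*(b)$ for $a\leq b$. They are independent of choices and closed under composition, and for $a=b$ they identify the groups defined by different data. By definition $SH^*(M)=\varinjlim HF^*(a)$.

\item \emph{PSS maps.} Represent $H^*(M)$ by locally finite cycles and $H_c^*(M)$ by compact cycles. For $a>0$ there are maps, independent of choices,
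$$P:QH^*(M)\to HF^*(a),\qquad Q:HF^*(-a)\to H_c^*(M;\Lambda).$$
The map $P$ counts caps $u$ with slope $a$ at $s=-\infty$ and with $u(+\infty)$ on the given cycle. The map $Q$ uses caps $v$ with slope $-a$ at $s=+\infty$, and returns the cycle swept out by $v(-\infty)$. The maps $P$ commute with continuation, and their limit is the unital algebra homomorphism $c^*$.

\item \emph{Cap product by $e$.} Let $Z$ be a generic perturbation of the zero section, so $Z$ represents $e$. Counting Floer trajectories with $u(0,0)\in Z$ defines $C:HF^*(a)\to HF^{*+2}(a)$. Sliding the marked point along $\R\times\{0\}$ gives
$$C\varphi=\varphi C,\qquad CP=Pr.$$
\end{enumerate}
We do not assume that $P$ or $Q$ is invertible.

\subsection{The rotation action}

\begin{lemma}[after \cite{Seidel,R14}]\label{Lemma rotation}
There are $\Lambda$-module isomorphisms
$$\mathcal{S}:HF^*(a)\to HF^{*+2}(a-1)$$
which commute with continuation maps and with $C$.
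\end{lemma}
\begin{proof}
The substitution $u(s,t)\mapsto g_t^{-1}u(s,t)$ is a bijection from the orbits and solutions for $(H_{s,t},J_{s,t})$ to those for
$$(H_{s,t}\circ g_t-\mu,\;\; dg_t^{-1}\circ J_{s,t}\circ dg_t).$$
Since $g_t$ preserves $\mu$ and $J_\infty$, the new data are monotone, with slopes lowered by $1$. The linearized operators are conjugate, so regularity is preserved.

As $\pi$ is a homotopy equivalence, capping discs for a loop $x$ correspond up to homotopy to capping discs for $\pi\circ x$. The substitution does not change projections to $B$, so it identifies capped orbits $\Gamma$-equivariantly. In a trivialization of $TM\cong\pi^*(TB\oplus L)$ pulled back from a disc in $B$, we have $dg_t=\mathrm{id}\oplus e^{2\pi it}$. So all degrees shift by $2$. The orientation lines of corresponding orbits differ by the determinant line of a complex linear operator over $S^2$, which is canonically oriented, so signs are preserved.

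Thus the substitution identifies the Floer complexes and the continuation maps. It preserves the condition $u(0,0)\in Z$ because $g_0=\mathrm{id}$.
\end{proof}

\section{Floer cohomology at the slopes $\pm\frac12$}\label{Section half}

\subsection{The choice of Hamiltonian}
We use the metric $\omega(\cdot,J\cdot)$. Pick a Morse--Smale function $f$ equal to $\mu$ on $\{\mu\geq1\}$. The stable manifolds $W^s(x)$ of $-\nabla f$ generate the Morse complex for $H^*(M)$. The unstable manifolds $W^u(x)\subset D$ generate the dual complex, which computes $H^*_c(M)$.

There is a constant $K$ such that every loop $z:S^1\to D$ satisfies
\begin{equation}\label{Eq isoperimetric}
\Big|\int_0^1df(J\dot z)\,dt\Big|\leq K\cdot\mathrm{length}(z)^2\leq K\int_0^1|\dot z|^2\,dt.
\end{equation}
For short loops, apply Stokes' theorem to the $1$-form $df\circ J$ on the cone over $z$ in a chart. For the other loops the length is bounded below, and the left side is at most a constant times the length.

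Choose $0<\varepsilon<\frac12$ so small that $\varepsilon K\leq\frac14$, that all $1$-periodic orbits of $\varepsilon f$ in $D$ are constant, and that the Hessians of $\varepsilon f$ at critical points have norm less than $2\pi$. Let
$$H=\varepsilon f\textrm{ on }D,\qquad H=h(\mu)\textrm{ outside }D,$$
where $\varepsilon\leq h'\leq\frac12$ and $h'=\frac12$ at infinity. Then $\pm H$ has slope $\pm\frac12$, and its $1$-periodic orbits are the critical points of $f$. We give them constant capping discs. A solution $u$ then closes up to a sphere, and is counted with weight $T^{[u]}$.

Fix a non-increasing function $\beta(s)$ equal to $1$ for $s\leq0$ and to $0$ for $s\geq1$.

\subsection{The PSS maps are triangular}

\begin{lemma}\label{Lemma PSS}
$P:QH^*(M)\to HF^*(\frac12)$ and $Q:HF^*(-\frac12)\to H^*_c(M;\Lambda)$ are isomorphisms.
\end{lemma}
\begin{proof}
Define $P$ using the Hamiltonian $\beta(s)H$ and a small generic perturbation $J_{s,t}$ of $J$, which equals $J$ for $s\geq0$ and outside $D$. Such perturbations make the Floer trajectories and the non-constant caps regular \cite{FHS}. The coefficient of $T^\gamma y$ in $P(x)$ counts caps $u$ in class $\gamma$ with
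$$u(-\infty)=y,\qquad p=u(+\infty)\in W^s(x).$$
They lie in $D$ by Lemma \ref{Lemma max}. We claim that the energy $E(u)=\iint\omega(\partial_su,J_{s,t}\partial_su)$ satisfies
\begin{equation}\label{Eq triangular}
\boxed{\omega(\gamma)+H(y)-H(x)\geq\tfrac12E(u)}
\end{equation}

Put $m(s)=\int_0^1H(u(s,t))\,dt$. Floer's equation gives $E(u)=\omega(\gamma)-\int\beta m'\,ds$. Since $\int m'\,ds=H(p)-H(y)$, this can be rewritten as
$$\omega(\gamma)+H(y)-H(p)=E(u)-\int_0^\infty(1-\beta)\,m'\,ds.$$
For $s\geq0$ we have $\partial_su=-J\partial_tu-\beta\nabla H$, so $|\partial_tu|^2\leq2|\partial_su|^2+2\beta^2|\nabla H|^2$. By \eqref{Eq isoperimetric},
\begin{align*}
m'(s)&=-\int_0^1dH(J\partial_tu)\,dt-\beta\int_0^1|\nabla H|^2\,dt\\
&\leq\int_0^1\big(\tfrac14|\partial_tu|^2-\beta|\nabla H|^2\big)\,dt\;\leq\;\tfrac12\int_0^1|\partial_su|^2\,dt.
\end{align*}
Hence $\int_0^\infty(1-\beta)m'\,ds\leq\frac12E(u)$. As $H(p)\geq H(x)$, the claim follows.

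The only cap of zero energy is the constant $u\equiv x$. We check that it is regular. Its index is $0$, and invertibility is an open condition, so it suffices to show that the kernel vanishes when $J_{s,t}=J$. Let $A$ be the Hessian of $H$ at $x$. A kernel element $\xi:\R\times S^1\to T_xM$ solves
$$\partial_s\xi+J\partial_t\xi+\beta A\xi=0,$$
decays at $-\infty$, and tends at $+\infty$ to a vector in the positive eigenspace $T_xW^s(x)$ of $A$. Its mean $\xi_0(s)$ over $t$ solves $\xi_0'=-\beta A\xi_0$. Decay at $-\infty$ puts $\xi_0$ in the negative eigenspace, so the condition at $+\infty$ forces $\xi_0=0$. Thus $\xi$ has mean zero and decays exponentially at both ends. In $L^2$-norms,
$$2\pi\|\xi\|\leq\|\partial_t\xi\|\leq\|\partial_s\xi+J\partial_t\xi\|\leq\|A\|\,\|\xi\|.$$
Since $\|A\|<2\pi$, we get $\xi=0$.

So at the chain level $P$ is a diagonal matrix with entries $\pm1$, plus terms which strictly raise the quantity $\omega(\gamma)+H(y)$ attached to $T^\gamma y$. By Gromov compactness only finitely many terms lie below any given level, so the increase has a positive lower bound. A geometric series therefore inverts $P$ over $\Lambda$.

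Define $Q$ using the reflected data $(-\beta(-s)H,\,J_{-s,-t})$. The coefficient of $W^u(x)$ in $Q(y)$ counts caps $v$ with $v(+\infty)=y$ and $v(-\infty)\in W^s(x)$. These are exactly the maps $v(s,t)=u(-s,-t)$ with $u$ as above. So, up to signs, the matrix of $Q$ is the transpose of that of $P$, and it is inverted in the same way.
\end{proof}

\subsection{Continuation across slope zero}

\begin{lemma}[compare \cite{CFO,CHK,Cant}]\label{Lemma factorization}
The continuation map $\varphi:HF^*(-\frac12)\to HF^*(\frac12)$ equals $P\circ j\circ Q$.
\end{lemma}
\begin{proof}
This is the neck-stretching argument of \cite{PSS}, and here it involves only monotone data. For each $\tau\geq1$ we may compute $\varphi$ using the homotopy
$$\big(\beta(s+\tau)-\beta(\tau-s)\big)\,H,$$
whose coefficient decreases from $1$ to $-1$. We keep the data equal to $(0,J)$ on the neck $|s|\leq\tau-1$, and perturb them generically inside $D$ on the two sides. By Lemma \ref{Lemma max} all solutions lie in $D$. In each homotopy class their energy is bounded independently of $\tau$.

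As $\tau\to\infty$ the neck degenerates to a node. By weak$^+$ monotonicity, limits containing sphere bubbles have codimension at least two. So compactness and gluing show that $\varphi$ is chain homotopic to the count of pairs $(u,v)$, where $u$ is a cap for $P$, $v$ is a cap for $Q$, and $u(+\infty)=v(-\infty)$.

Now require instead that $u(+\infty)$ is the image of $v(-\infty)$ under the time $\lambda$ flow of $-\nabla f$, for $\lambda\in[0,\infty)$. This flow maps $D$ into itself, so we obtain a second chain homotopy. At $\lambda=\infty$ the flow line breaks at a critical point $x$, and the conditions become
$$v(-\infty)\in W^s(x),\qquad u(+\infty)\in W^u(x).$$
The first condition computes the coefficient of $W^u(x)$ in the compact cycle produced by $Q$. The second applies $P$ to that cycle, regarded as a locally finite cycle. Regarding a compact cycle as locally finite is the map $j$.
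\end{proof}

\section{Symplectic cohomology of $M=\mathrm{Tot}(L\to B)$}\label{Section proof}

\subsection{The image of quantum product by $e$}

\begin{lemma}\label{Lemma Gysin}
$\im r=\im j$. In particular $1\notin\im r$.
\end{lemma}
\begin{proof}
Let $I$ be the image of $H_c^*(M;\K)\to H^*(M;\K)$, so $\im j=I\otimes\Lambda$. The sequence of the pair $(M,M\setminus D)$ and the Thom isomorphism, which together form the Gysin sequence, give
$$I=\ker\big(H^*(M;\K)\to H^*(M\setminus D;\K)\big)=e\cup H^*(M;\K).$$
For $\alpha\in H^*(M;\K)$ write
$$r(\alpha)=e\cup\alpha+\sum_{\omega(\gamma)>0}r_\gamma(\alpha)\,T^\gamma.$$
The value of $r_\gamma(\alpha)$ on a compact cycle $Y$ is a count of non-constant $J$-holomorphic spheres which meet $Y$. By Lemma \ref{Lemma max} it vanishes for $Y\subset M\setminus D$. So $r_\gamma(\alpha)\in I$.

Choose a graded linear right inverse $\sigma:I\to H^*(M;\K)$ of cup product by $e$, and put $N=\sum(\sigma\circ r_\gamma)\,T^\gamma$. Then
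$$r(\alpha)=e\cup(\alpha+N\alpha).$$
The map $N$ has degree $0$ and only has terms of positive area, so $\mathrm{id}+N$ is invertible over $\Lambda$. Hence $\im r=e\cup H^*(M;\Lambda)=I\otimes\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem main}}
By Lemma \ref{Lemma Gysin}, $r$ is not invertible. Let $V=QH^*(M)$, and let $\varphi:HF^*(-\frac12)\to HF^*(\frac12)$ be the continuation map. By Lemma \ref{Lemma PSS} we can define
$$\boxed{\rho=P^{-1}\circ\varphi\circ\mathcal{S}\circ P:V\to V}$$
For $i\geq0$ identify $HF^*(i+\frac12)$ with $V$ by $P^{-1}\mathcal{S}^i$. Since $\mathcal{S}$ commutes with continuation maps, the direct system defining $SH^*(M)$ becomes
$$V\xrightarrow{\ \rho\ }V\xrightarrow{\ \rho\ }V\xrightarrow{\ \rho\ }\cdots$$
and $c^*$ is the map from the first term to the limit.

Let $k\geq\dim H^*(B)=\mathrm{rank}_\Lambda V$. Fitting's lemma gives
$$V=\ker\rho^k\oplus\im\rho^k=\ker r^k\oplus\im r^k,$$
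and $\rho$ is an automorphism of $\im\rho^k$. So $c^*$ is surjective, with kernel $\ker\rho^k$. As $c^*$ is an algebra homomorphism, it remains to prove $\ker\rho^k=\ker r^k$.

The map $C$ commutes with $\varphi$ and $\mathcal{S}$, and $CP=Pr$. Hence $\rho r=r\rho$. By Lemma \ref{Lemma factorization} we have $\rho=j\circ(Q\mathcal{S}P)$, and $Q\mathcal{S}P$ is bijective by Lemmas \ref{Lemma rotation} and \ref{Lemma PSS}. So $\rho V=\im j=rV$ by Lemma \ref{Lemma Gysin}. By induction on $i$,
$$\rho^iV=\rho^{i-1}rV=r\rho^{i-1}V=r^iV.$$
If $\rho^k\alpha=0$, then $r^k\alpha$ lies in $\ker\rho^k$ and also in $\im r^k=\im\rho^k$. So $r^k\alpha=0$. Exchanging $\rho$ and $r$ gives the opposite inclusion. \qed

\begin{remark*}
In \cite[Sec.~1.3]{R14} the continuation map across slope zero is found to have quantum corrections. There its domain is identified with $QH^*(M)$ by rotation, whereas Lemma \ref{Lemma factorization} uses $Q$. In our notation the corrections all lie in the isomorphism $Q\mathcal{S}P$. For example, for $\mathcal{O}(-1)\to\C\mathbb{P}^1$ the calculation in \cite{R14} reads $\rho(1)=e$ and $\rho(e)=Te$, where $T$ is the class of the zero section. The correction $Te$ makes $SH^*(M)$ non-zero, but the image of $\rho$ is still $\Lambda e$.
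\end{remark*}

\section{Negative vector bundles}\label{Section vector bundles}

Let $\pi:E\to B$ be a Hermitian vector bundle with a unitary connection which is \emph{negative}: $i\mathcal{F}(v,J_Bv)$ is negative definite for all $v\neq0$. On $M=\mathrm{Tot}(E)$ put
$$\mu=|w|^2,\qquad\omega=\pi^*\omega_B+\tfrac{1}{2\pi}\,d\,\mathrm{Re}\langle iw,\nabla w\rangle.$$
The horizontal and vertical subspaces are $\omega$-orthogonal. On the first $\omega$ equals $\omega_B-\frac{1}{2\pi}\langle i\mathcal{F}w,w\rangle$, and on the second it is $\frac1\pi$ times the standard form. So $\omega$ is symplectic and compatible with $J_\infty=J_B\oplus i$, and $\mu$ generates $g_t=e^{2\pi it}$. The end of $M$ need not be conical. As in \cite[Sec.~11]{R14}, one defines $SH^*(M)$ using Hamiltonians which are linear in $\mu$ at infinity.

\begin{theorem}[Ritter]
If $M=\mathrm{Tot}(E)$ is weak$^+$ monotone, then Theorem \ref{Theorem main} holds with $r$ the quantum product by $e=\pi^*c_{\mathrm{rank}_{\C}E}(E)$.
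\end{theorem}
\begin{proof}
For a nowhere zero holomorphic section of a Hermitian vector bundle, the curvature formula has an extra term, which is non-negative by the Cauchy--Schwarz inequality. So \eqref{Eq curvature} becomes
$$\Delta\ell\geq-\frac{\langle i\mathcal{F}(\partial_s\bar u,J_B\partial_s\bar u)u,u\rangle}{|u|^2}-2\pi\,\partial_sa,$$
and Lemma \ref{Lemma max} follows as before. That lemma is the only control at infinity needed in Section \ref{Subsection standard} and Section \ref{Section half}. In Lemma \ref{Lemma rotation}, $dg_t$ now rotates $\mathrm{rank}_{\C}E$ complex directions, so $\mathcal{S}$ has degree $2\,\mathrm{rank}_{\C}E$. The class $e$ is the Euler class, so it is represented by the zero section and it is the class in the Gysin sequence. The rest of the proof is unchanged.
\end{proof}

\end{document}
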